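# Exponentially Accurate Amplitude Equations for Reaction-Diffusion Systems with a Hopf Bifurcation and Slow Real Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed amplitude equation for a reaction-diffusion system with a Hopf bifurcation and any number of slow real modes, in any space dimension. The equation is autonomous, globally well posed and exactly invariant under phase rotation. Let $\delta$ be the size of the slow rates. After a transient of length $O(1/\delta)$, the equation describes all suitably small bounded solutions with an error $e^{-c/\delta}$, and it follows them for times of order $\delta^{-2}$. The order $1/\delta$ of the exponent is optimal. The distributed fold-Hopf and slow-Hopf equations appear as leading terms, with error bounds.

## 1 Introduction

An oscillatory medium close to onset is usually described by the complex Ginzburg-Landau equation (CGLE). That description breaks down when the kinetics has other modes as slow as the modulation. Ipsen, Hynne and Sørensen [1] therefore derived an amplitude equation for a Hopf pair together with any number of real critical modes. It is an infinite series, with linear and nonlinear diffusion terms. One truncation, the distributed slow-Hopf equation (DSHE), reproduces turbulence in a model of the Belousov-Zhabotinsky reaction where the CGLE predicts a stable spiral; see also [2].

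The derivation in [1] is formal, and it confines the local state to the center manifold of the kinetics. As we note in Section 4.1, this leaves a relative error of the order of the slow rate $\delta$, however many terms are kept.

Rigorous results exist for related problems. Schneider [3] justified the CGLE at a Hopf bifurcation on the line. Gauss, Logioti, Schneider and Zimmermann [4] added a conservation law and constructed approximations of every algebraic order. Quasilinear pattern-forming systems are treated in [5]. These approximation theorems bound the error by a power of $\delta$ on an interval of length $O(1/\delta)$. For ordinary differential equations, averaging reaches $e^{-c/\delta}$ [6]. For periodically forced parabolic equations, Matthies [7] obtained a stretched exponential.

In this paper we show that the accuracy known for ordinary differential equations can be reached on all of $\mathbb R^d$, by an equation for the critical amplitudes alone. The result is Eq. (9), and its accuracy is stated in Theorem 1. At a distance $\mu$ from onset, in the regimes of the CGLE and the DSHE, the error is $e^{-c/|\mu|}$ and the time of validity is $c/\mu^2$. The initial data need not be slowly varying, localized or smooth. We know of no earlier result of this accuracy, even for a Hopf bifurcation alone.

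The equation is nonlocal in space. It is obtained by solving for the slow time derivatives of the state, with no expansion in gradients. The main obstacle is that diffusion leaves no spectral gap between slow and fast modes.

Several ingredients are borrowed. The two time variables are those of [1]. Closure through time derivatives is the zero-derivative principle [8]. A finite horizon replaces a spectral gap in the approximate inertial manifolds of Debussche and Temam [9]. Gelfreich and Vieiro [10] base exponential averaging of maps on Newton interpolation. Appendix B combines a discrete version of the time-dilation argument for analyticity [11] with the quadratic normal form used in [3,4].

Section 2 gives the construction. Section 3 relates it to the equations of [1], and Section 4 shows that its accuracy is optimal. The estimates are proved in the appendices.

## 2 Derivation of the amplitude equation

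### 2.1 Systems and scales

We consider bounded, uniformly continuous solutions of
$$\partial_tu=Lu+f(u),\qquad L=J+D\Delta,\qquad u(x,t)\in\mathbb R^N,\quad x\in\mathbb R^d. \tag{1}$$
Periodic domains and boxes with no-flux boundaries are included by extension. The matrix $J$ is exactly critical. All unfolding terms, including the small eigenvalues of slow noncritical modes, are placed in $f$. We write $\|\cdot\|$ for the supremum norm, $s$ for $-\Delta$ and for its symbol $|k|^2$, and $L(s)=J-sD$.

**(H1)** $J$ has simple eigenvalues $\pm\mathrm i\omega$ and a semisimple eigenvalue $0$ of multiplicity $r-2\ge0$. Its other eigenvalues have negative real parts, as do those of $-D$ and of $L(s)$ for $s>0$.

**(H2)** Near $s=0$, the $r$ critical eigenvalues of $L(s)$ have analytic biorthonormal right and left eigenvectors $e_\alpha(s)$, $e_\alpha^*(s)$. The eigenvalues are
$$\lambda_\alpha=\mathrm im_\alpha\omega+\nu_\alpha(s),\qquad \nu_\alpha=-d_\alpha s+O(s^2),\qquad \operatorname{Re}d_\alpha>0,$$
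where $m_1=1$, $m_2=-1$ and $m_\alpha=0$ for $\alpha\ge3$.

Such eigenvectors exist if $r\le3$, if $D$ is scalar, or if $D$ projected on $\ker J$ has distinct eigenvalues.

We use two scales, $a$ for the oscillation and $\delta$ for the slow rates and the remaining components. They satisfy
$$0<\delta\le a,\qquad a^2\le\epsilon\delta, \tag{2}$$
with $\epsilon$ a small constant. In particular $\delta\le a\le\epsilon$. Let $Z$ be a fixed matrix with $e_\alpha^*(s)Z=e_\alpha^*(s)$ for $\alpha\ge3$; the identity always qualifies.

**(H3)** $f$ is real, it is holomorphic and bounded by $C_0$ on the complex unit ball, and
$$|f(0)|\le C_0\delta^2,\quad |f'(0)|\le C_0\delta,\quad |Z(f(u)-f(0)-f'(0)u)|\le C_0(\delta/a)^2|u|^2.$$

Section 3.1 checks (H3) in the cases of interest. Constants $c,C$ depend only on $d,J,D,Z,C_0$.

Fix $s_0$ so small that on $[0,3s_0]$ the data of (H2) exist, $|\nu_\alpha|\le\omega/4$, $\operatorname{Re}\nu_\alpha\le-cs$, and the other eigenvalues have real parts below $-c$. Take smooth cutoffs $\chi(s)$ and $\tilde\chi(s)$. The first equals $1$ on $[0,s_0]$ and vanishes beyond $2s_0$; the second equals $1$ on $[0,2s_0]$ and vanishes beyond $3s_0$. Put
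$$P_\alpha=\chi e_\alpha e_\alpha^*,\quad P_H=P_1+P_2,\quad P_S=\sum_{\alpha\ge3}P_\alpha,\quad Q=1-P_H-P_S .$$
A state $u$ is called *admissible* if $\|P_Hu\|\le a$ and $\|u-P_Hu\|\le\delta$. For $a=\delta$ this includes every state with $\|u\|\le c\delta$.

### 2.2 Two time variables

Let $\theta$ be a $2\pi$-periodic phase, $T=2\pi/\omega$, and $A=L-\omega\partial_\theta$. A solution of $\partial_tU=AU+f(U)$ gives a solution of (1) on setting $\theta=\omega t$. Let $E_m$ project on the harmonic $e^{\mathrm im\theta}$. We define the amplitude by
$$y=\Pi_0U=\sum_\alpha e_\alpha(s)\,y_\alpha(x)\,e^{\mathrm im_\alpha\theta},\qquad \Pi_0=\sum_\alpha P_\alpha E_{m_\alpha}. \tag{3}$$
The amplitude space $\mathcal Y$ consists of the real fields of this form with bounded $y_\alpha$ whose spectra lie in $|k|^2\le2s_0$. Since $\dot y=Ay+\Pi_0f(U)$, the task is to recover $U$ from $y$.

Let $V^o$ and $V^e$ be the odd and even parts of a field under $\theta\mapsto\theta+\pi$, and put
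$$|V|_{\rm sc}=|V^o|/a+|V^e|/\delta .$$
We write $\|V\|_{\rm sc}$ for the supremum of this quantity. We write $\|V\|_*$ for its root mean square over $\theta$ and $|x-x_0|<\ell$, maximized over $x_0$. Here $\ell=M^{d+1}$, and the integer $M\ge1$ is the order of the closure. Then $\|V\|_*\le\|V\|_{\rm sc}$. On $\mathcal Y$, whose elements are band-limited,
$$\|y\|_{\rm sc}\le C\ell^{d/2}\|y\|_*. \tag{4}$$

### 2.3 Closing the equation

The derivatives $U_j=\partial_t^jU$ obey $U_{j+1}=AU_j+\partial_t^jf(U)$. We solve this recursion upward from $y$ for modes slower than a rate $\kappa$, and downward from $U_M=0$ for all others. The constants $\kappa$ and $C_1$, and a time $R$ of order $1/\delta$, are fixed in the appendices.

Let $\psi$ be a smooth cutoff equal to $1$ on $[0,\kappa]$ and to $0$ beyond $\kappa(1+1/M)$, with $j$th derivative $O(M^j)$. The slow modes are selected by
$$\Pi=\sum_\alpha\psi(|\nu_\alpha(s)|)\,P_\alpha E_{m_\alpha}. \tag{5}$$

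To have a nonlinearity that is defined for all $y$, we clip the unknowns. At each $(x,\theta)$, project $U_j^o$ and $U_j^e$ radially onto the Euclidean balls of radii
$$C_1a\,j!\,R^{-j}\qquad\text{and}\qquad C_1\delta\,j!\,R^{-j}, \tag{6}$$
and call the sum $\bar U_j$. Appendix C shows that this leaves true solutions unaffected. Put
$$F_j(U)=\partial_\tau^j\, f\Big(\sum_{l<M}\bar U_l\,\tau^l/l!\Big)\Big|_{\tau=0}. \tag{7}$$
The closure is the following system for $U_0,\dots,U_{M-1}$:
$$U_j=A^j\Pi y+\sum_{l<j}A^{j-1-l}\,\Pi F_l(U)-\sum_{l=j}^{M-1}A^{j-1-l}(1-\Pi)F_l(U). \tag{8}$$
All linear operators in it are explicit multipliers in $k$ and $m$.

We call $\Phi(y)=U_0$ the amplitude transformation. The amplitude equation is
$$\boxed{\ \dot y=Ay+G(y),\qquad G(y)=\Pi_0f(\bar U_0).\ } \tag{9}$$
In components it reads
$$\partial_ty_\alpha=\nu_\alpha(-\Delta)y_\alpha+(\chi e_\alpha^*)(-\Delta)\,\frac1{2\pi}\int_0^{2\pi}e^{-\mathrm im_\alpha\theta}f(\bar U_0)\,d\theta .$$

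### 2.4 Accuracy

**Theorem 1.** *There are positive constants $\epsilon,\gamma,c,C,C_*$, with $cC_*\le1/e$, such that the following holds under (2) and (H1)–(H3). Let $1\le M\le c/\delta$, and put*
$$\eta=(C_*M\delta)^M,\qquad t_*=\gamma/\delta .$$

*(a) For every $y\in\mathcal Y$, Eq. (8) has a unique bounded solution, which is obtained by iteration. Equation (9) is globally well posed on $\mathcal Y$, and $\|G(y)-G(y')\|_*\le C\delta\|y-y'\|_*$. It commutes with Euclidean motions and with the rotations $y_\alpha\mapsto e^{\mathrm im_\alpha\varphi}y_\alpha$.*

*(b) Let a solution $u$ of (1) be admissible for $0\le t\le t_e$, where $0\le t_e\le\infty$. For $t_*\le t\le t_e+2t_*$ there is an amplitude $Y(t)\in\mathcal Y$, given by an explicit linear functional of $u$, such that*
$$\|\dot Y-AY-G(Y)\|_{\rm sc}\le\delta\eta,\qquad \big\|u(t)-\Phi(Y(t))|_{\theta=\omega t}\big\|\le a\eta. \tag{10}$$

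*(c) On the same interval, the solution of (9) with $y(t_*)=Y(t_*)$ satisfies*
$$\big\|u(t)-\Phi(y(t))|_{\theta=\omega t}\big\|\le a\eta\,e^{C\delta(t-t_*)}. \tag{11}$$

A fixed $M$ gives a well-posed equation with relative error $O(\delta^M)$. The choice $M=\lfloor c/\delta\rfloor$ gives $\eta\le e^{-M}$. The bounds (10) are then exponentially small for as long as $u$ is admissible, and (11) is exponentially small up to a time of order $\delta^{-2}$.

Admissibility can also be checked on the amplitude equation. Suppose only that $u(0)$ is admissible. Then (11) holds for as long as $2\Phi(y(t))|_{\theta=\omega t}$ is admissible and the right side of (11) is below a small multiple of $\delta$. Indeed, the proof of (10) at time $t$ uses just one admissible instant in $[t-2t_*,t-t_*]$. Estimate (11) supplies such instants, in steps of length $t_*$.

## 3 Slow noncritical modes

### 3.1 Scalings

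Three cases satisfy (H3). In the last two we take the origin to be stationary.

1. **Fold-Hopf bifurcation with any number of real modes.** Take $a=\delta$ and $Z=I$. The last inequality in (H3) is then automatic.
2. **Hopf bifurcation alone, at distance $\mu$.** Take $Z=0$, $a$ any fixed multiple of $|\mu|^{1/2}$, and $\delta$ a sufficiently large multiple of $|\mu|$.
3. **Hopf bifurcation with slow species.** Let $D$ be diagonal, and let the entire reaction rates of some species carry a factor $O(\mu)$. The corresponding rows of $J$ vanish, so the $e_\alpha^*(s)$ with $\alpha\ge3$ are coordinate vectors. Let $Z$ project on these species, and choose $a,\delta$ as in case 2.

Case 3 is the regime of the DSHE. All constants are uniform in the slow eigenvalues, which may also vanish or change sign.

### 3.2 The distributed fold-Hopf and slow-Hopf equations

In this subsection, eigenvectors and derivatives of $f$ are evaluated at zero. Let $Q_0$ remove the spectral component in $\ker J$, and put
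$$h_{20}=-\tfrac12(J-2\mathrm i\omega)^{-1}f''[e_1,e_1],\qquad h_{11}=-J^{-1}Q_0f''[e_1,\bar e_1].$$

**Proposition 2.** *In Theorem 1(b), let $w=Y_1$, $z_\alpha=Y_\alpha$ and $z=\sum_{\alpha\ge3}z_\alpha e_\alpha$. Then, in the supremum norm,*
$$\begin{aligned}\dot w&=\sigma w+e_1^*f''[e_1,z]\,w+g_1|w|^2w+d_1\Delta w+O(\delta a^2),\\ \dot z_\alpha&=e_\alpha^*\big(f(0)+f'z+\tfrac12f''[z,z]\big)+c_\alpha|w|^2+d_\alpha\Delta z_\alpha+O(\delta^2a),\end{aligned} \tag{12}$$
*where*
$$\sigma=e_1^*f'e_1,\qquad c_\alpha=e_\alpha^*\big(f''[e_1,\bar e_1]+f'h_{11}\big),$$
$$g_1=e_1^*\big(f''[e_1,h_{11}]+f''[\bar e_1,h_{20}]+\tfrac12f'''[e_1,e_1,\bar e_1]\big).$$

In case 1 this is the distributed fold-Hopf equation of [1] through quadratic order. Case 2 gives the CGLE. In case 3 the term in $z^2$ is smaller than the remainder, and for one slow species (12) is the DSHE. The term $f'h_{11}$ appears because our eigenvectors belong to $J$ and not to $J+f'(0)$. By Gronwall's inequality, the truncated equations have relative error $O(a)$ over times $O(1/\delta)$.

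## 4 Comparison of accuracies

### 4.1 The series on the center manifold

Take $f=0$. The center manifold is then flat, and the full series of [1] reduces to $\dot w=d_1\Delta w$. A plane wave with $|k|^2=\delta$ actually evolves at the rate
$$\nu_1(\delta)=-d_1\delta+\tfrac12\nu_1''(0)\delta^2+\cdots .$$
For unequal diffusion constants, $\nu_1''(0)$ is generically nonzero. The series thus acquires a relative error of order $\delta$ within a time $1/\delta$, whatever its truncation. Equation (9) avoids this by retaining the displacement from the center manifold that diffusion causes.

### 4.2 The limit set by phase symmetry

The exponent in Theorem 1 is limited by the separatrix splitting familiar from the zero-Hopf singularity [12]. Take $D=I$, $a=\delta$, and the kinetics
$$\dot W=\mathrm i\omega W+\delta^2-\zeta^2,\qquad \dot\zeta=\delta^2-\zeta^2,\qquad (W,\zeta)\in\mathbb C\times\mathbb R .$$
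This satisfies (H1)–(H3). On homogeneous states, our construction has the following form, with $h(y)=\Phi(y)|_{\theta=0}$ (see Appendix D):

- The state is represented as $h(e^{\mathrm i\omega t}w,z)$, where $h-\mathrm{id}$ is bounded by $C_2\delta^2$ and has Lipschitz constant at most $1/4$.
- The vector field for $(w,z)$ commutes with rotations of $w$ and has Lipschitz constant at most $C_2\delta$.

**Proposition 3.** *Let $t_2=\omega/\delta^2$. Suppose that some description of this form follows every admissible homogeneous solution with $\zeta=\delta\tanh\delta t$ to within $\eta_0$ on $[-t_2,t_2]$. Then $\eta_0\ge e^{-C/\delta}$ for small $\delta$, with $C$ depending only on $\omega$ and $C_2$.*

*Proof.* The image under $h$ of the axis $w=0$ is a graph $W=\mathcal W(\zeta)$, with Lipschitz constant at most $1/3$ and $|\mathcal W|\le C_2\delta^2$. Choose the solution that lies on this graph at $t=-t_2$. Integration by parts gives $|W|\le C\delta^2$ for all $t$, so the solution is admissible.

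The approximating amplitude has $|w(-t_2)|\le2\eta_0$. By symmetry, $\dot w$ vanishes on the axis, so $|\dot w|\le C_2\delta|w|$. The solution therefore stays within $\eta'=C\eta_0e^{2C_2\omega/\delta}$ of the graph.

During the first and the last half period, $\zeta$ is constant and $W$ changes sign, up to errors $O(e^{-2\omega/\delta})$. Closeness to the graph then forces $|W(\pm t_2)|\le C(\eta'+e^{-2\omega/\delta})$. On the other hand,
$$\big[e^{-\mathrm i\omega t}W\big]_{-t_2}^{t_2}=\int_{-t_2}^{t_2}e^{-\mathrm i\omega t}\delta^2\operatorname{sech}^2\delta t\,dt=\frac{\pi\omega}{\sinh(\pi\omega/2\delta)}+O(e^{-2\omega/\delta}).$$
Since $\pi/2<2$, we obtain $\eta'\ge ce^{-\pi\omega/2\delta}$. ∎

Hence no such description satisfies (11) with $\delta\log\eta\to-\infty$.

## 5 Conclusion

A Hopf pair and any number of slow real modes obey a closed, phase-invariant amplitude equation up to an error $e^{-c/\delta}$. In general this is the best order possible even without diffusion.

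The result concerns accuracy, and we make no claim about the cost of solving (8). It describes solutions only while they remain small. It also excludes Jordan blocks in the slow branches. A conserved quantity that is driven at leading order by $\Delta|w|^2$, as in the scaling of [4], violates (H3) when $a\sim\sqrt\delta$; reaction-diffusion systems of that kind are covered only with $a=\delta$.

## Appendix A. Linear and pointwise estimates

**Semigroups.** Here the norm of a multiplier means the total mass of its kernel. This bounds its action in each of our norms. We have
$$\|e^{Lt}Q\|\le Ce^{-ct},\qquad \|\nu_\alpha^je^{\nu_\alpha t}\tilde\chi\|\le C(1+t)^{-j}\quad(j=0,1). \tag{A1}$$
To see this, recall that the mass of a kernel is bounded by the $H^{d+1}$ norm of any dilation of its symbol. For $t\ge1$, the first symbol and its derivatives are $O(e^{-c(1+s)t})$ by (H1). For the second symbol when $t\ge1$, and for $e^{Lt}$ when $t\le1$, substitute $k\to k/\sqrt t$ to obtain uniform Gaussian bounds.

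**The inverse of $A$.** The operator $B=A^{-1}(1-\Pi_0)$ has an integrable kernel in $(x,\theta)$. Indeed,
$$1-\Pi_0=Q+\sum_\alpha P_\alpha(1-E_{m_\alpha}).$$
The first term contributes $-\int_0^\infty e^{At}Q\,dt$, which converges by (A1). The others have compactly supported symbols $P_\alpha/(\nu_\alpha-\mathrm i\omega(m-m_\alpha))$, $m\ne m_\alpha$. These and their $k$-derivatives are square summable in $m$.

Define $B'$ in the same way with $\chi(2s)$ in place of $\chi(s)$. Then $A^{-l}(1-\Pi_0)=B'^{\,l-1}B$. Fix $\kappa$ so that $2\kappa\|B'\|\le1$ and $|\nu_\alpha|>2\kappa$ on $[s_0/2,3s_0]$. It follows that $\Pi\Pi_0=\Pi$ and
$$\|A^{-l}(1-\Pi_0)\|\le C(2\kappa)^{-l}. \tag{A2}$$

**The cut at rate $\kappa$.** For $0\le l\le M$ and $1\le l'\le M$,
$$\kappa^{-l}\|A^l\Pi V\|_*+\kappa^{l'}\|A^{-l'}(\Pi_0-\Pi)V\|_*\le C\|\Pi_0V\|_*. \tag{A3}$$
On branch $\alpha$ of $\Pi_0V$, the two normalized operators have the scalar symbols $(\nu_\alpha/\kappa)^l\psi$ and $(\kappa/\nu_\alpha)^{l'}(1-\psi)\tilde\chi$. These are bounded by $e$, are supported in a fixed ball, and have $j$th derivatives $O(M^j)$. Their kernels are therefore $O(M^{d+1}|x|^{-d-1})$, and have mass $O(1)$ outside $|x|\le\ell$.

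The part of each kernel inside this ball consequently has a bounded symbol. Its output on a ball of radius $\ell$ depends only on the input on the doubled ball. Plancherel's theorem now gives (A3).

**The nonlinearity.** Put
$$f_H(p,q)=f(p+q)-\tfrac12f''(0)[p,p],\qquad f_S(p,q)=Z\big(f(p+q)-f'(0)p\big).$$
For complex $|p|\le ba$ and $|q|\le b\delta$, with $b$ fixed and $\epsilon$ small, (2) and (H3) give
$$|f_H|\le C_b\delta a,\qquad |f_S|\le C_b\delta^2,\qquad |f(p+q)|\le C_ba^2. \tag{A4}$$
By Cauchy's estimates, the derivatives with respect to $(p/a,q/\delta)$ obey bounds of the same form. So do the values on any commutative Banach algebra.

If $p$ is odd and $q$ is even in $\theta$, then $f''(0)[p,p]$ is even and $f'(0)p$ is odd. Hence
$$\Pi_0f(p+q)=(P_1E_1+P_2E_{-1})f_H+P_SE_0f_S . \tag{A5}$$

## Appendix B. Differences over one period

Let $\nabla_Tg(t)=g(t)-g(t-T)$.

**Lemma 4.** *For small $\gamma$, a solution with admissible $u(0)$ exists on $[0,3t_*]$. For $T\le t\le3t_*$ and $0\le j\le t/2T$,*
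$$a^{-1}\|\nabla_T^ju(t)\|+\delta^{-1}\|\nabla_T^jP_Su(t)\|+\|\nabla_T^jf(u)(t)\|\le C\,j!\,(C/t)^j .$$

*Proof.* For functions on $[0,t_1]$, put $n(t)=\lfloor t/T\rfloor$ and
$$|||g|||=\sum_j\varrho^j\sup_{jT\le t\le t_1}\binom{n(t)}j\|\nabla_T^jg(t)\| .$$
This norm is submultiplicative, because
$$\nabla_T^j(gh)(t)=\sum_l\binom jl\nabla_T^lg(t)\,\nabla_T^{j-l}h(t-lT),\qquad \binom nj\binom jl=\binom nl\binom{n-l}{j-l}.$$
The same identities bound any bounded, time-independent bilinear map.

*Linear estimate.* We claim that for small $\varrho$, the equation $(\partial_t-L)v=g+Qh$ implies
$$|||v|||\le C\big(\|v(0)\|+(1+t_1)|||g|||+|||h|||\big). \tag{B1}$$

Let $\mathcal S=e^{LT}$. By (A1), $\|\mathcal S^n\|\le C$ and $\|\mathcal S^n(\mathcal S-1)\|\le C/(n+1)$. Distributing the powers of $\mathcal S$ among $j$ factors gives $\|\mathcal S^{n-j}(\mathcal S-1)^j\|\le C(Cj/n)^j$. The coefficient of $\xi^j$ in $\mathcal S_\xi^n$, where $\mathcal S_\xi=\mathcal S+\xi(\mathcal S-1)$, is therefore at most $C^{j+1}$. For $\mathcal S_\xi^nQ$ it is at most $C^{j+1}e^{-cn}$, by (A1) and the inequality $\binom nj\le(1+\beta)^n\beta^{-j}$ with small $\beta>0$.

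For $\varphi\in[0,T)$, the samples $v_n=v(nT+\varphi)$ satisfy $v_{n+1}=\mathcal Sv_n+b_n$, where
$$b_n=\int_0^Te^{L\rho}(g+Qh)\big((n+1)T+\varphi-\rho\big)\,d\rho .$$
Define $\hat v_n=(1+\xi\nabla_T)^nv_n=\sum_j\xi^j\binom nj\nabla_T^jv_n$, and define $\hat b_n$ likewise. Then
$$\hat v_{n+1}=(1+\xi\nabla_T)^n\big[(1+\xi)v_{n+1}-\xi v_n\big]=\mathcal S_\xi\hat v_n+(1+\xi)\hat b_n .$$
Solve this recursion, bound each coefficient of $\xi^j$, and sum with weights $\varrho^j$. Since $b_n$ involves only times $t\ge nT$, this proves (B1).

*Removal of oscillating terms.* Let $p=P_Hu$, $q=u-p$ and $\tilde P_\beta=\tilde\chi e_\beta e_\beta^*$. Define a bilinear map $H$ and a linear map $H'$ by the symbols
$$H=\sum_{\alpha,\beta,\beta'\le2}\frac{P_\alpha(k+k')\,\frac12f''(0)[\tilde P_\beta(k)\,\cdot\,,\tilde P_{\beta'}(k')\,\cdot\,]}{\lambda_\beta(k)+\lambda_{\beta'}(k')-\lambda_\alpha(k+k')},\qquad H'=\sum_{\alpha\ge3,\ \beta\le2}\frac{P_\alpha f'(0)\tilde P_\beta}{\lambda_\beta-\lambda_\alpha}.$$
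All denominators have modulus at least $\omega/4$. The symbols are smooth and compactly supported, so $\|H\|\le C$ and $\|H'\|\le C\delta$. Differentiation gives
$$\begin{aligned}(\partial_t-L)\big(p-H(p,p)\big)&=P_Hf_H-2H(p,P_Hf),\\ (\partial_t-L)(q-H'p)&=P_Sf_S-H'P_Hf+Qf .\end{aligned}$$

Suppose that $|||p|||\le ba$, $|||q|||\le b\delta$ and $t_1\le3t_*$. By (A4) and (B1),
$$|||p|||\le a\big(C+C_b(\gamma+\epsilon)\big),\qquad |||q|||\le\delta\big(C+C_b(\gamma+\epsilon)\big).$$
Take $b=2C$, and then $\gamma$ and $\epsilon$ small. The assumed bounds then improve strictly.

For $\varrho=0$, continuation in $t_1$ gives existence up to $3t_*$, together with the bounds. The norm is a polynomial in $\varrho$, so continuation in $\varrho$ gives the bounds at a fixed $\varrho>0$. Finally, $P_Su=P_Sq$, and $\binom{n(t)}j\ge(t/2T)^j/j!$ for $j\le t/2T$. ∎

## Appendix C. The two-time field of a solution

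Let $K=\lfloor c_1t_*\rfloor$ with $c_1$ small, and let $R=KT$.

**Lemma 5.** *Let $u(t_0)$ be admissible, and let $t_*\le t-t_0\le2t_*$. There is a field $\mathcal U(x,\theta,\tau)$, polynomial in $\tau$ and independent of $t_0$, such that on the complex disc $|\tau-t|\le R$,*
$$\|\mathcal U^o\|\le C_1a,\quad \|\mathcal U^e\|\le C_1\delta,\quad \partial_\tau\mathcal U=A\mathcal U+f(\mathcal U)+\mathcal E,\quad \|\mathcal E\|\le C2^{-K}. \tag{C1}$$
*The field $U(t)=\mathcal U|_{\tau=t}$ satisfies $U(t)|_{\theta=\omega t}=u(t)$ and $\|\partial_tU-AU-f(U)\|\le C2^{-K}$.*

*Proof.* The Newton polynomial
$$\mathcal P_\sigma[g](\tau)=\sum_{j=0}^K\frac{\xi(\xi+1)\cdots(\xi+j-1)}{j!}\,\nabla_T^jg(\sigma),\qquad \xi=\frac{\tau-\sigma}T,$$
interpolates $g$ at $\sigma,\sigma-T,\dots,\sigma-KT$. For $|\sigma-t|\le T$ and $|\tau-t|\le8R$, each factor in the numerator is at most $10K$ in modulus. If $c_1$ is small, Lemma 4 makes the terms decay geometrically. On this disc, therefore,
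$$\|\mathcal P_\sigma[u]\|\le Ca,\qquad \|\mathcal P_\sigma[P_Su]\|\le C\delta,\qquad \|\mathcal P_\sigma[f(u)]\|\le C .$$

Consider the two differences
$$\mathcal P_\sigma[f(u)]-f(\mathcal P_\sigma[u]),\qquad \mathcal P_{\sigma+T}[u]-\mathcal P_\sigma[u], \tag{C2}$$
the second for $\sigma\le t<\sigma+T$. Each is bounded on the disc of radius $8R$ and has at least $K$ zeros within distance $2R$ of $t$. On $|\tau-t|\le R$, each corresponding Blaschke factor is at most $24/62<1/2$. Both differences are thus $O(2^{-K})$ there.

Let $\phi(t)=\max(0,1-|t|/T)$, and define
$$\mathcal U=\sum_{\sigma:\ \omega\sigma\equiv\theta\ (2\pi)}\phi(t-\sigma)\,\mathcal P_\sigma[u](\tau). \tag{C3}$$
Define $\mathcal F$ in the same way from $f(u)$. We have $(\partial_\sigma+\partial_\tau)\mathcal P_\sigma[u]=\mathcal P_\sigma[\partial_tu]$, and $\partial_t+\omega\partial_\theta$ annihilates $\phi(t-\sigma)$. Hence, exactly,
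$$(\partial_t+\partial_\tau)\,\mathcal U=A\mathcal U+\mathcal F .$$
The two nonzero weights in (C3) sum to one. By (C2), both $\mathcal F-f(\mathcal U)$ and $\partial_t\mathcal U=(\mathcal P_{\sigma+T}[u]-\mathcal P_\sigma[u])/T$ are $O(2^{-K})$. This proves the two differential equations. At $\theta=\omega t$ only $\sigma=t$ contributes, which gives $U=u$.

The bound on $\mathcal U^o$ is already known. For the even part, write
$$\mathcal U=\Pi_0\mathcal U+B\big(\partial_\tau\mathcal U-f(\mathcal U)-\mathcal E\big). \tag{C4}$$
Cauchy's estimate gives $\partial_\tau\mathcal U=O(a\delta)$, so the second term is $O(a^2)$. The even part of the first term is $E_0P_S\mathcal U=O(\delta)$. ∎

This fixes $C_1$ and $R$ in (6). By Cauchy's estimate, the derivatives $U_j=\partial_\tau^j\mathcal U|_{\tau=t}$ satisfy the bounds (6), so clipping does not change them.

## Appendix D. Proof of Theorem 1

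For a sequence $V=(V_0,\dots,V_{M-1})$, write $[V]=\max_j\kappa^{-j}\|V_j\|$. The norm inside is either $\|\cdot\|_*$ or $\|\cdot\|_{\rm sc}$, as indicated by a subscript. Choose $c$ so small that $M\le\kappa R/4$. The constant $\epsilon$ is chosen last.

**Lipschitz bounds.** In both norms,
$$[\Pi_0(F(U)-F(U'))]\le C\delta\,[U-U'],\qquad [F(U)-F(U')]\le C\frac{a^2}\delta\,[U-U']. \tag{D1}$$

To prove this, note that for $|\tau|\le R/2$ the odd and even parts of the polynomial in (7) are bounded by $2C_1a$ and $2C_1\delta$. Let $g$ be one of $f_H/\delta a$, $f_S/\delta^2$ and $f/a^2$, evaluated on these parts. By (A4), the difference of $g$ for $U$ and $U'$ is a bounded holomorphic matrix function of $\tau$, applied to the scaled difference of the polynomials.

Radial projection onto a ball is 1-Lipschitz. Leibniz's rule and Cauchy's estimate therefore give, pointwise in $(x,\theta)$,
$$\kappa^{-j}\big|\partial_\tau^j(g-g')\big|_{\tau=0}\le C\sum_{l\le j}\Big(\frac{2M}{\kappa R}\Big)^l\kappa^{-(j-l)}|U_{j-l}-U'_{j-l}|_{\rm sc}.$$
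The weights have sum at most $2$. Together with (A5), this proves (D1).

**Solution of the closure.** Split $1-\Pi=(\Pi_0-\Pi)+(1-\Pi_0)$ in (8). By (A3) and (D1), the sums containing $\Pi$ and $\Pi_0-\Pi$ have Lipschitz constant $CM\delta$ in $[\cdot]_*$. The factor $M$ is the price of having no spectral gap. By (A2), the remaining sum has Lipschitz constant $Ca^2/\delta\le C\epsilon$ in both norms.

For small $c$ and $\epsilon$, the right side of (8) is therefore a contraction in $[\cdot]_*$. Its fixed point is bounded and uniformly continuous, because the $F_l$ are bounded and all kernels are integrable.

Suppose that $U$ solves (8) for $y$, and that $U'$ is bounded and solves it for $y'$ up to an additive defect $\mathcal D$. Then
$$\begin{aligned}[U-U']_*&\le C\big(\|y-y'\|_*+[\mathcal D]_*\big),\\ [U-U']_{\rm sc}&\le C\ell^{d/2}\big(\|y-y'\|_*+[\mathcal D]_{\rm sc}\big).\end{aligned} \tag{D2}$$
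The first line is the contraction estimate. For the second, apply (4) and the first line to the band-limited terms of (8), and absorb the remaining term $C\epsilon[U-U']_{\rm sc}$.

By (D1) and (D2), $G$ has Lipschitz constant $C\delta$ in $\|\cdot\|_*$. This norm is complete on $\mathcal Y$, and $A$ is bounded there, so (9) is globally well posed. Every step commutes with complex conjugation, Euclidean motions and shifts of $\theta$. This proves (a).

For homogeneous fields, $\Pi=\Pi_0$ and the factor $\ell^{d/2}$ is absent. With $a=\delta$, it follows from (8), (A2), (A4) and (D1) that $\Phi(y)-y$ is $O(\delta^2)$ and has Lipschitz constant $O(\delta)$. These are the properties used in Section 4.2.

**Consistency.** Put $Y(t)=\Pi_0U(t)$, with $U$ from Lemma 5. Differentiating (C1) at $\tau=t$ gives
$$U_{j+1}=AU_j+F_j(U)+\mathcal E_j,\qquad \|\mathcal E_j\|\le C2^{-K}\kappa^j,\qquad j<M .$$
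Apply $\Pi$ and solve upward from $\Pi U_0=\Pi Y$. Apply $1-\Pi$ and solve downward from $U_M$. The result is (8) with $y=Y$, up to a defect made of $A^{j-M}(1-\Pi)U_M$ and the terms in $\mathcal E_l$. Since $\|U_M\|_{\rm sc}\le2C_1M!R^{-M}$, estimates (A2), (A3) and (4) give
$$[\mathcal D]_{\rm sc}\le C\ell^{d/2}\big((M/\kappa R)^M+M\delta^{-1}2^{-K}\big).$$

Both $K$ and $R$ are of order $1/\delta$. Moreover $(C'M\delta)^M\ge e^{-1/(eC'\delta)}$ for every $M\ge1$. Thus $\delta^{-2}2^{-K}\le(C'M\delta)^M$ for a large constant $C'$ and small $\delta$. Any fixed power of $M$ is at most $C^M$. By (D2), the $U_j$ therefore differ from the solution of (8) for $Y$ by at most $(CM\delta)^M$ in $[\cdot]_{\rm sc}$.

Combining this with (D1) and the last sentence of Lemma 5 proves (b).

**Tracking.** By (A1), $e^{At}$ is uniformly bounded on $\mathcal Y$. Duhamel's formula, the Lipschitz bound on $G$ and Gronwall's inequality give
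$$\|y(t)-Y(t)\|_*\le(CM\delta)^Me^{C\delta(t-t_*)} .$$
The second line of (D2) then yields (11), once $C_*$ is large enough. Decreasing $c$ so that $cC_*\le1/e$ preserves all the estimates. ∎

## Appendix E. Proof of Proposition 2

By (C1), (A4), (A5) and Cauchy's estimate, $\|A\Pi_0\mathcal U\|_{\rm sc}\le C\delta$ on $|\tau-t|\le R/2$. The symbols $\tilde\chi s/\nu_\alpha$ are smooth. Hence, at $\tau=t$,
$$\|\Delta Y\|_{\rm sc}\le C\delta,\qquad \|\Delta\,\partial_\tau\Pi_0\mathcal U\|_{\rm sc}\le C\delta^2,$$
and interpolation gives $\|\nabla Y\|_{\rm sc}\le C\sqrt\delta$. The Laplacian thus gains a factor $\delta$ on every monomial in the amplitudes.

Let $b(s)$ be $\tilde\chi e_\alpha$, $\chi e_\alpha^*$, or the symbol of $B$ on a fixed harmonic. Then $(b(s)-b(0))/s$ is a smooth symbol of negative order, so it has an integrable kernel. On a monomial, we may therefore replace $b(s)$ by $b(0)$ with relative error $O(\delta)$.

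Put $p^0=we_1e^{\mathrm i\theta}+\text{c.c.}$ Then $f(U)=\frac12f''[p^0,p^0]+O(\delta a)$, and (C4) gives
$$U=p^0+q^0+O(\delta a),\qquad q^0=z+h_{11}|w|^2+\big(h_{20}w^2e^{2\mathrm i\theta}+\text{c.c.}\big).$$
By (A4), replacing $(U^o,U^e)$ by $(p^0,q^0)$ changes $f_H$ by $O(\delta a^2)$ and $f_S$ by $O(\delta^2a)$. Taylor expansion, using parity and (H3), gives
$$E_1f_H=E_1\big(f'p^0+f''[p^0,q^0]+\tfrac16f'''[p^0,p^0,p^0]\big)+O(\delta a^2),$$
$$E_0f_S=Z\big(f(0)+f'(z+h_{11}|w|^2)+f''[e_1,\bar e_1]|w|^2+\tfrac12f''[z,z]\big)+O(\delta^2a).$$
Through (A5), these are the reaction terms of (12).

The same expansions show that $\|\Delta\Pi_0f(U)\|_{\rm sc}\le C\delta a$. Applying $\Delta\Pi_0$ to (C1) gives $\|\Delta AY\|_{\rm sc}\le C\delta a$, and hence $\|\Delta^2Y\|_{\rm sc}\le C\delta a$. So $\nu_\alpha(-\Delta)$ may be replaced by $d_\alpha\Delta$ within the stated errors. ∎
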